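# Tree-partitions of Linear Width Parameterized by Pathwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a tree-partition of a bounded-degree graph can inherit the pathwidth of the graph, at no asymptotic cost in the worst-case width. More precisely, every graph of pathwidth at most $k$ and maximum degree at most $d$ has a tree-partition of width $O(kd)$ whose tree has pathwidth at most $k$ and maximum degree $O(d)$. This answers a question of Wood (2026), who obtained width $O(k^2d)$ and asked whether $o(k^2d)$ is possible when the pathwidth of the tree may be any function of $k$. Our width is optimal up to a constant factor, and our bound on the pathwidth of the tree is exactly optimal. If the graph also has treewidth at most $t$, we obtain width $O(td)$ with a tree of pathwidth $O(k+k\log t/\log(d+1))$.

## 1 Introduction

A tree-partition of a graph $G$ distributes the vertices of $G$ among the nodes of a tree $T$, so that adjacent vertices are placed at equal or adjacent nodes. Its width is the largest number of vertices placed at one node. We call it a $T$-partition when we want to name the tree. The notion goes back to Seese [5] and Halin [4]. Unlike a tree decomposition, a tree-partition stores each vertex only once.

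Small treewidth does not by itself give a tree-partition of small width, as fans show. It does so together with small degree. By an argument that Ding and Oporowski [1] credit to their referee, graphs of treewidth $t$ and maximum degree $d$ have tree-partitions of width $O(td)$. Wood [6] showed that this order is best possible. Distel, Kaul, Kaul and Wood [2] obtain width $(t+1)(8d-3)$ with a tree of maximum degree at most $4d-1$.

These results do not bound the *pathwidth of the tree*, even when $G$ has small pathwidth. Wood [7] recently took up this issue. He showed that graphs of pathwidth $k$ and maximum degree $d$ have $T$-partitions of width $O(k^2d)$ with $\mathrm{pw}(T)$ bounded in terms of $k$. He also showed that $\mathrm{pw}(T)$ must sometimes be at least about $k/2$.

His width exceeds the unrestricted bound $O(kd)$ by a factor of $k$, and he asked whether this loss can be reduced at all. Are there functions $f$ and $g$ with $f(k,d)\in o(k^2d)$ such that every graph of pathwidth $k$ and maximum degree $d$ has a $T$-partition of width at most $f(k,d)$ with $\mathrm{pw}(T)\le g(k)$?

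Our main result removes the loss completely, already with $g(k)=k$. Throughout, $k$, $d$ and $t$ are positive integers.

**Theorem 1.1.** *Every graph of pathwidth at most $k$ and maximum degree at most $d$ has a $T$-partition of width at most $(14d+3)(k+1)$, where $T$ has pathwidth at most $k$ and maximum degree at most $11d+3$.*

In the language of product structure, the graph is contained in the strong product $T\boxtimes K_{(14d+3)(k+1)}$. Neither the pathwidth of $T$ nor the order of the width can be improved, even at the expense of the other.

**Theorem 1.2.**

1. *For all $k,c\ge1$ there is a tree of pathwidth at most $k$ and maximum degree at most $3$ for which every $T$-partition of width at most $c$ has $\mathrm{pw}(T)\ge k$.*
2. *For all $k\ge2$ and $d\ge4$ there is a graph of pathwidth at most $k$ and maximum degree at most $d$ for which every tree-partition has width at least $(k-1)(\lfloor d/2\rfloor-1)/2$.*

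The first part comes from a sharper analysis of the trees used by Wood [7]. The second part is a variant of his construction in [6], included to make the comparison complete.

The treewidth of a graph can be far below its pathwidth, and then the unrestricted bound $O(td)$ is smaller than $O(kd)$. We show that even this width is compatible with a tree of bounded pathwidth.

**Theorem 1.3.** *Every graph of treewidth at most $t$, pathwidth at most $k$ and maximum degree at most $d$ has a $T$-partition of width at most $20(t+1)d$ with*
$$\mathrm{pw}(T)\le (k+1)\bigl(3+\log_{d+1}(6t+6)\bigr).$$

Since we may take $t\le k$, we get the following.

**Corollary 1.4.** *In Theorem 1.3, width $O(td)$ is always attained with $\mathrm{pw}(T)=O(k\log(k+1))$. It is attained with $\mathrm{pw}(T)=O(k)$ if $t$ is bounded by a fixed polynomial in $d$.*

**Techniques.** We build the tree from the root down, as in [1]. Once a part has been chosen, its unplaced neighbours are forced into the children of that part. We keep the pathwidth of the tree small by making a measure of complexity drop in all children but one.

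The difficulty is that $\Theta(kd)$ forced vertices may be scattered along the path decomposition. Cutting at each of them would cost $\Theta(k^2d)$ vertices, while we can afford only $O(d)$ bags.

For Theorem 1.1 we mark the positions of the forced vertices. A gap between consecutive marks gets weight $2^w$, where $w$ is the largest number of unplaced vertices in one of its bags. A step may break one gap into very many pieces. However, many new marks can only come from many newly placed vertices, and these thin out the bags of the pieces. The weights of the pieces therefore form a geometric series, much as in Kraft's inequality. The total weight grows by a factor of at most $2d+1$, regardless of $k$, and $O(d)$ cuts compensate for this.

For Theorem 1.3 we cannot afford even one bag of the path decomposition. We imitate such a cut by one bag of a tree decomposition, found through the Helly property. We then return the separator vertices that would fragment the remaining graph.

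**Organization.** Section 2 fixes notation and collects standard tools. Theorem 1.1 is proved in Section 3, Theorem 1.3 in Section 4, and Theorem 1.2 in Section 5. Section 6 lists the questions that remain.

## 2 Preliminaries

**Basic notation.** Graphs are finite and simple. A vertex set is *connected* if it induces a connected subgraph, and we identify components with their vertex sets. We write $N(X)$ for the set of vertices outside $X$ that have a neighbour in $X$. The intervals $[a,b]$ and $(a,b)$ consist of integers.

**Tree decompositions.** A tree decomposition of $G$ consists of a tree $D$ and bags $W_x\subseteq V(G)$ for $x\in V(D)$. Each edge must lie in some bag, and the nodes whose bags contain any given vertex must form a non-empty subtree. The width is the largest bag size minus one. The treewidth of $G$ is the least possible width.

We use the *Helly property*: pairwise intersecting subtrees of a tree have a common node. In particular, if a family of connected vertex sets is pairwise intersecting, then one bag meets all its members.

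The next lemma is standard. Closing under lowest common ancestors is the device used for protrusion decompositions, see [3].

**Lemma 2.1.** *Consider a tree decomposition of $G$ with bags of size at most $q$. Let $Q_0$ be a set of at most $d$ nodes, and let $S$ be a set of at most $6qd$ vertices. There is a set $Z$ of at most $14qd$ vertices, containing the bags of $Q_0$, such that every component of $G-Z$ contains at most $q$ vertices of $S$ and has at most $2q$ neighbours.*

*Proof.* Root $D$. For each $s\in S$, put a token on the highest node whose bag contains $s$. As long as possible, select a lowest node whose subtree carries more than $q$ tokens, and remove these tokens. At most $6d$ nodes are selected. After deleting them, every component of the remaining forest originally carried at most $q$ tokens.

Add $Q_0$ to the selected nodes and close under lowest common ancestors. This at most doubles the number of nodes, so the resulting set $Q$ has $|Q|\le14d$. Every component of $D-Q$ is adjacent to at most two nodes of $Q$, one above it and one below it.

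Let $Z$ be the union of the bags of $Q$. All bags that meet a given component of $G-Z$ belong to one component of $D-Q$. Both bounds follow. ∎

**Path decompositions.** When $D$ is a path we obtain path decompositions and the pathwidth $\mathrm{pw}(G)$. In Sections 3 and 4 we fix a path decomposition $B_1,\dots,B_N$ of $G$ with bags of size at most $k+1$. We call $1,\dots,N$ the *positions*. The *interval* of a vertex $v$ is $I(v)=\{i: v\in B_i\}$. By listing every bag twice, we assume that $|I(v)|\ge2$ for all $v$.

Adjacent vertices have intersecting intervals. Hence a connected set that meets $B_a$ and $B_b$ meets every bag between them. For $a\le b$ put
$$V(a,b)=\{v: I(v)\subseteq(a,b)\}.$$
A vertex whose interval meets $[a,b]$ belongs to $V(a,b)\cup B_a\cup B_b$. In particular,
$$N(V(a,b))\subseteq B_a\cup B_b. \tag{1}$$
The *load* of a vertex set $U$ on an interval $J$ is $w(U,J)=\max_{i\in J}|U\cap B_i|$. We abbreviate $w(U)=w(U,[1,N])$.

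**Rank of a rooted tree.** We use a form of the Horton–Strahler number. A single node has rank $0$. For $r\ge1$, a rooted tree has *rank at most $r$* if it has a path starting at the root, called a *spine*, whose deletion leaves only rooted subtrees of rank at most $r-1$. Rank at most $r-1$ implies rank at most $r$.

**Lemma 2.2.** *A rooted tree of rank at most $r$ has pathwidth at most $r$.*

*Proof.* We use induction, the case $r=0$ being clear. Let $x_1,\dots,x_m$ be a spine. For each subtree hanging from $x_i$, take a path decomposition of width at most $r-1$ and add $x_i$ to all its bags. For $i=1,\dots,m$ in turn, list the bag $\{x_i\}$, then these decompositions, and then the bag $\{x_i,x_{i+1}\}$ if $i<m$. ∎

**Tree-partitions.** A $T$-partition of $G$ is a family $(V_x)_{x\in V(T)}$ of disjoint, possibly empty *parts* that cover $V(G)$. Each edge must lie inside one part or join the parts of adjacent nodes. If $T$ is rooted, we speak of the *root part* and of the *rank* of the partition.

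**Lemma 2.3.** *Let $R\subseteq U\subseteq V(G)$ and $r\ge1$. Let $U_1,\dots,U_m$ partition $U\setminus R$, with no edges between different sets. Suppose that each $G[U_j]$ has a rooted tree-partition of rank at most $r$ whose root part contains $N(R)\cap U_j$, and that all but at most one of these have rank at most $r-1$. Joining their roots to a new root with part $R$ gives a tree-partition of $G[U]$ of rank at most $r$.*

*Proof.* Every edge of $G[U]$ that leaves $R$ ends in the part of a child of the new root. For the spine, take the new root followed by a spine of the exceptional tree, if there is one. ∎

## 3 Width parameterized by pathwidth

This section proves Theorem 1.1. Let $G$ have maximum degree at most $d$, and put $p=k+1$.

An *instance* is a triple $(U,S,M)$. Here $U$ is a non-empty vertex set, $S\subseteq U$, and $M$ is a set of at least two positions, called *marks*. We require the following.

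- **(I1)** $I(v)\subseteq[\min M,\max M]$ for every $v\in U$.
- **(I2)** $|S|\le3pd$, and $I(s)$ contains a mark for every $s\in S$.
- **(I3)** Every vertex of $U\setminus S$ has a neighbour in $U$.

The set $U$ holds the vertices still to be placed, and $S$ holds those that are forced into the root part.

A *gap* is a closed interval $J=[\alpha,\beta]$ between consecutive marks. Its *load* is $w(U,J)$ and its *weight* is $2^{w(U,J)}$. The instance has *level at most $r$* if

- every gap has load at most $r$,
- at most one gap has load exactly $r$, and
- the total weight of the gaps is at most $(2d+1)2^r$.

Level at most $r-1$ implies level at most $r$.

**Lemma 3.1.** *Let $r\ge1$ and let $(U,S,M)$ be an instance of level at most $r$. Then $G[U]$ has a rooted tree-partition of width at most $(14d+3)p$ and rank at most $r-1$, in which the root part contains $S$ and every node has at most $11d+2$ children.*

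We first deduce the theorem.

*Proof of Theorem 1.1.* An edgeless graph can be placed along a path, one vertex per node. Otherwise let $U$ be the set of non-isolated vertices. Then $(U,\emptyset,\{1,N\})$ is an instance of level at most $p$, and Lemma 3.1 gives a partition of $G[U]$ of rank at most $k$.

Add the isolated vertices one at a time, each as the part of a new root with a single child. Since $k\ge1$, the rank stays at most $k$. The tree has maximum degree at most $11d+3$, and it has pathwidth at most $k$ by Lemma 2.2. ∎

The proof of Lemma 3.1 has two ingredients. The first selects the marks at which we cut. For a set $K\subseteq M$ containing $\min M$ and $\max M$, a *block* is a closed interval between consecutive elements of $K$.

**Lemma 3.2.** *For an instance of level at most $r$, one can choose $K$ with at most $11d+2$ blocks so that every block $[a,b]$ satisfies the following.*

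- **(B1)** *The block is a single gap, or its gaps have total weight at most $2^{r-1}$.*
- **(B2)** *$|S\cap V(a,b)|\le p$.*

*Proof.* Scan the gaps from left to right. Start a block with the first unused gap, and append further gaps as long as the total weight stays at most $2^{r-1}$. This gives (B1). Any two consecutive blocks together weigh more than $2^{r-1}$, and the total weight is at most $(4d+2)2^{r-1}$. So there are at most $4d+1$ disjoint pairs of consecutive blocks, and hence at most $8d+3$ blocks.

Splitting a block at a mark preserves (B1). Suppose that a block $[a,b]$ violates (B2), and let $A=S\cap V(a,b)$. By (I2), the interval of every vertex of $A$ contains a mark in $(a,b)$. Hence there is a first mark $m\in(a,b)$ for which the set
$$A_m=\{s\in A:\min I(s)\le m\}$$
has more than $p$ elements. Add $m$ to $K$.

The interval of every vertex of $S\cap V(a,m)$ contains a mark in $(a,m)$. By the choice of $m$, the block $[a,m]$ therefore satisfies (B2). Moreover, $A_m$ is disjoint from $V(m,b)$. So when we repeat this step, the sets $A_m$ from different steps are disjoint. Since $|S|\le3pd$, there are at most $3d-1$ steps. ∎

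Fix such a set $K$, and define the root part by
$$R=S\cup\bigcup_{c\in K}(U\cap B_c).$$
Then $|R|\le3pd+(11d+3)p=(14d+3)p$. By (I2), the interval of every vertex of $R$ contains a mark of $M$.

For each block $[a,b]$, let $U'=(U\setminus S)\cap V(a,b)$. By (I1), these sets partition $U\setminus R$, and there are no edges between them. For each non-empty $U'$ we define a *child* $(U',S',M')$ as follows.

- Let $X$ be the set of vertices of $R$ that have a neighbour in $U'$, and let $S'=N(R)\cap U'$.
- For every edge $xu$ with $x\in X$ and $u\in U'$, choose a position in $I(x)\cap I(u)$.
- Let $M'$ consist of $M\cap[a,b]$ and the chosen positions.

We call the marks of $M'\setminus M$ *new*. For each new mark, fix one edge $xu$ for which it was chosen, and call $x$ its *source*. A vertex is the source of at most $d$ marks.

Each child is an instance. Property (I1) is clear. By (1), we have $X\subseteq B_a\cup B_b\cup(S\cap V(a,b))$, so $|X|\le3p$ by (B2). Thus $|S'|\le3pd$, and the chosen positions give the rest of (I2). Finally, a vertex of $U'\setminus S'$ has a neighbour in $U$ by (I3). This neighbour is not in $R$, so it is in $U'$.

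The second ingredient bounds the effect of the new marks.

**Lemma 3.3.** *Let $J\subseteq[a,b]$ be a gap of $(U,S,M)$ with load $w$. The gaps of the child that lie in $J$ have load at most $w$, at most one of them has load $w$, and their total weight is at most $(2d+1)2^w$.*

*Proof.* Write $J=[\alpha,\beta]$, and call the gaps of the child inside $J$ the *pieces*. Their loads are at most $w$ because $U'\subseteq U$. The other two assertions rest on the following claim.

**Claim 3.4.** *For every integer $j\ge0$, at most $2dj+1$ pieces $L$ satisfy $w(U',L)\ge w-j$.*

*Proof of claim.* Such a piece $L$ has a position $i$ with $|U'\cap B_i|\ge w-j$. Since $|U\cap B_i|\le w$ and $X\subseteq U\setminus U'$, at most $j$ vertices $x\in X$ satisfy $L\subseteq I(x)$.

We may assume that there are at least two such pieces. Let $L$ be the leftmost and $L'$ the rightmost. Consider a mark $z\in M'$ with $\max L\le z\le\min L'$. Then $\alpha<z<\beta$, so $z$ is new. Let $x$ be its source.

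The interval $I(x)$ contains $z$. It also contains a mark of $M$, and this mark is at most $\alpha$ or at least $\beta$. In the first case $L\subseteq I(x)$, and in the second case $L'\subseteq I(x)$.

So there are at most $2j$ possible sources, and at most $2dj$ such marks $z$. The number of pieces from $L$ to $L'$, inclusive, is one more than the number of these marks. ∎

List the pieces by non-increasing load. By the claim, the first has load at most $w$, the next $2d$ have load at most $w-1$, the next $2d$ have load at most $w-2$, and so on. Their total weight is at most
$$2^w+2d\sum_{j\ge1}2^{w-j}=(2d+1)2^w.$$
This proves Lemma 3.3. ∎

*Proof of Lemma 3.1.* We use induction on $|U|$, for all $r$ at once. If $r=1$, no bag contains two vertices of $U$, so $U$ is independent. Then $U=S$ by (I3), and a single node suffices. Now let $r\ge2$.

Let $a_0$ be the first position whose bag meets $U$. Replace $M$ by $\{a_0\}\cup\{m\in M:m>a_0\}$. At least two marks remain, because every vertex interval has at least two positions. Properties (I1)–(I3) still hold. The new gaps lie in distinct old gaps, so the level is still at most $r$.

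Construct $K$, $R$ and the children as above. Since $a_0\in K$, the set $R$ is non-empty, so every child has fewer than $|U|$ vertices. Lemma 3.3 bounds the level of each child.

- If its block is a single gap of load $w$, the child has level at most $w$.
- If its block has at least two gaps, then by (B1) each of them weighs less than $2^{r-1}$ and so has load at most $r-2$. The gaps of the child then have load at most $r-2$ and total weight at most $(2d+1)2^{r-1}$. The child has level at most $r-1$.

At most one gap has load $r$. Hence all children have level at most $r$, and all but at most one have level at most $r-1$. By induction, their partitions have rank at most $r-1$, and all but at most one have rank at most $r-2$. Lemma 2.3 combines them below the root part $R$ into a partition of rank at most $r-1$. The root has at most $11d+2$ children, and $|R|\le(14d+3)p$. ∎

## 4 Width parameterized by treewidth

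We now prove Theorem 1.3. Let $G$ have maximum degree at most $d$. In addition to the path decomposition, fix a tree decomposition with bags of size at most $q=t+1$.

A *task* is a pair $(U,S)$, where $U$ is connected, $\emptyset\ne S\subseteq U$ and $|S|\le6qd$. A *stretch* of the task is a maximal interval of positions whose bags avoid $S$. It is *heavy* if it contains a position $i$ with $|U\cap B_i|=w(U)$. Let $g(U,S)$ be the number of heavy stretches. Then
$$g(U,S)\le|S|+1\le6qd+1.$$

**Lemma 4.1.** *Let $(U,S)$ be a task, and put $w=w(U)$ and $g=g(U,S)$. There is a set $R$ with $S\subseteq R\subseteq U$ and $|R|\le20qd$ that has the following properties. For every component $C$ of $G[U\setminus R]$, the pair $(C,S_C)$ with $S_C=N(R)\cap C$ is a task. Moreover:*

1. *If $g\ge2$, every component $C$ with $w(C)=w$ satisfies $g(C,S_C)\le\lceil g/(d+1)\rceil$.*
2. *If $g\le1$, at most one component $C$ has $w(C)=w$, and it satisfies $g(C,S_C)\le1$.*

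Again we deduce the theorem first.

*Proof of Theorem 1.3.* Let $h=\lceil\log_{d+1}(6qd+1)\rceil$, and define
$$\rho(U,S)=(h+1)(w(U)-1)+\bigl\lceil\log_{d+1}\max\{g(U,S),1\}\bigr\rceil .$$
The second summand lies between $0$ and $h$. We show by induction on $|U|$ that $G[U]$ has a rooted tree-partition of width at most $20qd$ and rank at most $\rho(U,S)$, with $S$ in the root part.

If $w(U)=1$, then $U$ is a single vertex and one node suffices. Otherwise $\rho(U,S)\ge1$, and we apply Lemma 4.1. A component with $w(C)<w(U)$ has a strictly smaller value of $\rho$. In case 1 so does every other component, because the second summand drops. In case 2 there is at most one other component, and its value of $\rho$ is not larger. Lemma 2.3 completes the induction.

Apply this to each component of $G$, with a single vertex as $S$. Each resulting tree has rank at most $(h+1)k+h$. Attach the root of each tree to the last node of the spine of the previous tree. The spines join into one spine, so the rank bound is preserved. Since $6qd+1\le6q(d+1)$, we have $h\le2+\log_{d+1}(6q)$. Lemma 2.2 gives the stated bound. ∎

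For the rest of the section, fix a task $(U,S)$, with $w$ and $g$ as in Lemma 4.1. Stretches refer to this task unless we say otherwise.

A set $C\subseteq U$ *owns* a position $i$ if $|C\cap B_i|=w$. In that case $U\cap B_i\subseteq C$. So $w(C)=w$ holds exactly when $C$ owns a position. If $C$ avoids $S$, then every position owned by $C$ lies in a heavy stretch.

The next lemma lets us return separator vertices that lie between two owned positions.

**Lemma 4.2.** *Let $S\subseteq R\subseteq U$. Let $a\le b$ be positions in one stretch, owned respectively by components $C$ and $C'$ of $G[U\setminus R]$, where $C=C'$ is allowed. Put*
$$Y=U\cap V(a,b),\qquad R^*=R\setminus Y,\qquad C^*=C\cup Y\cup C'.$$
*Then $S\subseteq R^*$, and the following hold.*

1. *$C^*$ is a component of $G[U\setminus R^*]$, and each of its neighbours in $R^*$ is a neighbour of $C$ or of $C'$.*
2. *Every other component of $G[U\setminus R^*]$ is a component of $G[U\setminus R]$, and it owns no position in $[a,b]$.*
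3. *Every position owned by $C^*$ lies in $[a,b]$, or is owned by $C$ or by $C'$.*

*Proof.* The set $Y$ avoids $S$, because $[a,b]$ lies in a stretch. By (1), all neighbours of $Y$ in $U$ lie in $C\cup C'$. Since $U$ is connected and $U\neq Y$, every component of $G[Y]$ has such a neighbour. So $C^*$ is connected if $C=C'$.

Suppose that $C\ne C'$. Then $C$ misses $B_b$, so the intervals of its vertices lie to the left of $b$. Likewise, those of $C'$ lie to the right of $a$. Take a shortest path in $G[U]$ from $U\cap B_a$ to $U\cap B_b$. Its interior, if non-empty, is connected, avoids $B_a\cup B_b$, and has neighbours in both $C$ and $C'$. Hence it lies in $Y$, and $C^*$ is again connected.

A neighbour of $C^*$ in $U$ is a neighbour of $C$ or $C'$ outside $Y$, so it lies in $R^*$. This proves the first statement.

The rest of $U\setminus R^*$ is $(U\setminus R)\setminus C^*$, and it has no edge to $C^*$. It is therefore a union of components of $G[U\setminus R]$. Also, $U\cap B_i\subseteq C^*$ for all $i\in[a,b]$. This proves the second statement.

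For the third, note that $C^*\cap B_i=C\cap B_i$ when $i<a$, and $C^*\cap B_i=C'\cap B_i$ when $i>b$. ∎

Returning these vertices helps because only they can split a heavy stretch.

**Lemma 4.3.** *Let $S\subseteq R\subseteq U$, and let $C$ be a component of $G[U\setminus R]$. Suppose that $C$ owns positions $a<b$ that lie in different stretches of $(C,N(R)\cap C)$. Then $R\cap V(a,b)\ne\emptyset$.*

*Proof.* Some vertex $u\in N(R)\cap C$ lies in $V(a,b)$. Let $x\in R$ be a neighbour of $u$. Since $C$ owns $a$ and $b$, we have $x\notin B_a\cup B_b$. So $x\in V(a,b)$ by (1). ∎

*Proof of Lemma 4.1.* Divide the heavy stretches, from left to right, into $d+1$ consecutive *classes* of at most $\lceil g/(d+1)\rceil$ stretches each. Classes may be empty. For $1\le j\le d$, let $\mathcal F_j$ be the family of connected subsets of $U$ that own both a position in the first $j$ classes and a position in a later class.

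Any two sets $A,A'\in\mathcal F_j$ intersect. Indeed, let $a$ and $a'$ be positions in the first $j$ classes owned by $A$ and $A'$ respectively, say with $a\le a'$. The set $A$ also owns a position to the right of $a'$, so it contains a vertex of $B_{a'}$. That vertex lies in $A'$.

By the Helly property, one bag of the tree decomposition meets all members of $\mathcal F_j$. Apply Lemma 2.1 to $S$ and these at most $d$ bags, and put $R_0=S\cup(Z\cap U)$. Then $|R_0|\le20qd$.

Call a set $R$ with $S\subseteq R\subseteq R_0$ *good* if every component of $G[U\setminus R]$

- has at most $3q$ neighbours in $R$, and
- owns positions in at most one class.

The set $R_0$ is good. A component of $G[U\setminus R_0]$ lies in a component of $G-Z$, so it has at most $2q$ neighbours in $Z$ and at most $q$ in $S\setminus Z$. It avoids $Z$, so it belongs to none of the families $\mathcal F_j$. Let $R$ be an inclusion-minimal good set.

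Suppose first that $g\ge2$. If a component $C$ owns positions $a<b$ in one stretch, then $R\cap V(a,b)=\emptyset$. Otherwise Lemma 4.2, with $C'=C$, would produce a smaller good set.

Now let $w(C)=w$, and pick a position owned by $C$ in each heavy stretch of $(C,S_C)$. By Lemma 4.3, the chosen positions lie in different heavy stretches of $(U,S)$. These stretches all belong to one class. Hence $g(C,S_C)\le\lceil g/(d+1)\rceil$.

Suppose next that $g\le1$. If no component owns a position, we keep $R$. Otherwise let $a$ and $b$ be the first and last positions owned by components. Both lie in the only heavy stretch. Apply Lemma 4.2 and replace $R$ by $R^*$.

The component $C^*$ has at most $6q$ neighbours in $R^*$, and no other component owns a position. All positions owned by $C^*$ lie in $[a,b]$, and $R^*\cap V(a,b)=\emptyset$. By Lemma 4.3, the pair $(C^*,S_{C^*})$ has at most one heavy stretch.

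In both cases every component $C$ has at most $6q$ neighbours in the final set $R$, so $|S_C|\le6qd$. Also $S_C\ne\emptyset$, since $U$ is connected and $R\ne\emptyset$. So $(C,S_C)$ is a task. ∎

## 5 Lower bounds

*Proof of Theorem 1.2, part 1.* We use the trees of Wood [7]. Fix a large integer $n$, and let $G_1$ be a path on $n$ vertices, rooted at an end. To obtain $G_i$, take another such rooted path, and join each of its vertices to the root of its own copy of $G_{i-1}$.

The tree $G_k$ has maximum degree at most $3$. It has rank at most $k$, and hence pathwidth at most $k$. It has at least $n^k$ vertices and diameter at most $2kn$.

Consider a $T$-partition of $G_k$ of width at most $c$. Since $G_k$ is connected, the nodes with non-empty parts form a subtree $T'$, and every edge of $T'$ is crossed by an edge of $G_k$. So $T'$ has maximum degree at most $3c$. Every path in $T'$ has at most $\ell=2kn+1$ nodes.

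We claim that a subtree of $T'$ of pathwidth at most $j$ has at most $(4c\ell)^j$ nodes. This is clear for $j=0$. For $j\ge1$, take a path decomposition of the subtree of width at most $j$ without empty bags. A path from a node in the first bag to a node in the last bag meets every bag. Deleting this path leaves at most $3c\ell$ subtrees, each of pathwidth at most $j-1$. By induction, the number of nodes is at most
$$\ell+3c\ell(4c\ell)^{j-1}\le(4c\ell)^j.$$

If $\mathrm{pw}(T)\le k-1$, we obtain $n^k\le c\,\bigl(4c(2kn+1)\bigr)^{k-1}$. This is false for large $n$. ∎

*Proof of Theorem 1.2, part 2.* Let $s=k-1$ and $m=\lfloor d/2\rfloor-1$. Take a grid with $s$ rows and $sm+1$ columns. Replace each horizontal edge by $m$ paths of length two, which together form a *link*. The resulting graph $G$ has maximum degree at most $2m+2\le d$.

To bound the pathwidth, sweep from each column to the next, advancing one row at a time. A bag needs one grid vertex per row, the next grid vertex of the advancing row, and one midpoint. So $\mathrm{pw}(G)\le s+1=k$.

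Suppose that $G$ has a $T$-partition of width less than $sm/2$. A *cross* is the union of a column and a path that runs along one row from the first column to the last. Crosses are connected and pairwise intersecting. The nodes whose parts meet a given cross form a subtree of $T$. By the Helly property, some part $V_x$ meets every cross.

The part $V_x$ misses some column $L$. It therefore meets every path that runs along a row from end to end. Let $C$ be the component of $G-V_x$ that contains $L$. Then $C$ is placed in a single component of $T-x$. Let $y$ be the neighbour of $x$ in that component. Every vertex of $C$ with a neighbour in $V_x$ belongs to $V_y$.

We show that every row has at least $m$ midpoints in $V_x\cup V_y$. This is clear if $V_x$ contains all midpoints of some link of the row. Otherwise $V_x$ contains a grid vertex of the row. Let $v$ be one closest to $L$, and let $u$ be the next grid vertex from $v$ towards $L$. Then $u\in C$. So each midpoint of the link between $u$ and $v$ lies in $V_x$, or else lies in $C$ and hence in $V_y$.

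Summing over the rows gives $|V_x|+|V_y|\ge sm$, a contradiction. ∎

## 6 Conclusion and open problems

For graphs of pathwidth $k$ and maximum degree $d$, the optimal order of the width, $kd$, and the optimal pathwidth of the tree, $k$, are attained by a single tree-partition. The construction in Section 3 takes polynomial time when a path decomposition is given.

Two questions about Theorem 1.3 remain. Can width $O(td)$ always be attained with $\mathrm{pw}(T)=O(k)$? By Corollary 1.4, this is open only when $t$ is superpolynomial in $d$. Second, can the tree in Theorem 1.3 also be given maximum degree $O(d)$, as in Theorem 1.1 and in [2]?
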